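\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\toinps}{\xrightarrow{\P_\cS}}

\title[A short proof of lack of persistence]{Preferential Attachment Trees with Vertex Death:\\ A Short Proof of Lack of Persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

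\begin{document}

\begin{abstract}
In Deijfen's preferential attachment tree with vertex death, an alive vertex with $i$ children gives birth with weight $b(i)$ and dies with weight $d(i)$. Heydenreich and Lodewijks proved that the alive vertex of largest degree is much younger than the oldest alive vertex in two regimes, called `rich are old' and `rich die young'. In the former they also found precise asymptotics for both labels and for the maximum degree. We give a short proof of these theorems, under fewer assumptions. Numbering the vertices in order of birth reduces every estimate to one about independent events. A size-biasing identity and Chebyshev's inequality then locate the richest vertex, with no moderate deviations and no optimisation over time windows. The `rich die young' regime follows from a monotonicity property of the forward equation.
\end{abstract}

\maketitle

\section{Introduction}

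Preferential attachment graphs model networks in which well-connected vertices attract further connections. In most versions a vertex stays active forever, although members of real networks do not. Deijfen~\cite{Dei} introduced the following model, in which vertices can die. The \emph{degree} of a vertex is its number of children.

\begin{definition}[Preferential Attachment with Vertex Death, PAVD]\label{def}
Fix $b\colon\N_0\to(0,\infty)$ and $d\colon\N_0\to[0,\infty)$, and put $f:=b+d$. At step $1$ there is one alive vertex, labelled $1$. To pass from step $n$ to step $n+1$, choose an alive vertex, giving weight $f(i)$ to each one of degree $i$. If the chosen vertex has degree $i$, it is killed with probability $d(i)/f(i)$. Otherwise it receives a new alive child, labelled $n+1$. The process stops if no alive vertex is left.
\end{definition}

For models without death, the question whether one vertex eventually keeps the largest degree was studied by Dereich and M\"orters~\cite{DM}, Galashin~\cite{Gal}, Banerjee and Bhamidi~\cite{BB} and Iyer~\cite{Iyer}. With death, Heydenreich and Lodewijks~\cite{HL} compare the richest alive vertex with the oldest one. They speak of \emph{lack of persistence} when the ratio of the two labels diverges.

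\textbf{Our contribution.} We give a new proof of the main results of~\cite{HL}, which are Theorems 2.3, 2.5 and 2.10 there. Following~\cite{BB}, the original argument cuts time into windows, estimates the largest degree from each window by moderate deviations, and optimises over the windows. We sum over all vertices first. At step $n$ the $j$th vertex has age close to $\lambda^{-1}\log(n/j)$, where $\lambda$ is the Malthusian parameter. The expected number of vertices of degree at least $k$ is therefore comparable to $n$ times an explicit product. The same computation shows that the age of such a vertex is essentially a sum of independent exponentials, so a law of large numbers finds the optimal window.

The only substantial result we import is the classical growth theorem for general branching processes, which~\cite{HL} also uses. No result of~\cite{HL} is used.

\textbf{Structure of the paper.} Section~\ref{sec:res} contains the results, Section~\ref{sec:emb} the reduction to independent events, and Section~\ref{sec:pre} a change of measure. Sections~\ref{sec:old}, \ref{sec:max} and~\ref{sec:rdy} treat the oldest vertex, the richest vertex and the `rich die young' regime. We deduce the theorems in Section~\ref{sec:proofs} and close with open questions in Section~\ref{sec:disc}.

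\textbf{Notation.} Sums and products over $i<k$ start at $i=0$. We write $\E[X;B]$ for $\E[X\ind_B]$, and $o_\P(1)$ for a term that tends to zero in probability.

\section{Results}\label{sec:res}

Let $\cS$ be the event that the process never stops. As in~\cite{HL}, we assume $\P(\cS)>0$ and write $\P_\cS:=\P(\,\cdot\mid\cS)$. Among the vertices alive at step $n$, let $O_n$ be the smallest label, $M_n$ the largest degree, and $I_n$ the smallest label of a vertex of degree $M_n$. Lack of persistence means
\begin{equation}\tag{NP}\label{NP}
I_n/O_n\toinps\infty .
\end{equation}
Set $R:=\inf_i f(i)$ and, for $k\in\N_0$ and $\theta>-R$,
\[
\varphi_1(k):=\sum_{i<k}\frac1{f(i)},\quad
\varphi_2(k):=\sum_{i<k}\frac1{f(i)^2},\quad
\rho_1(k):=\sum_{i<k}\frac{d(i)}{f(i)},\quad
p_k(\theta):=\prod_{i<k}\frac{b(i)}{f(i)+\theta}.
\]
Extend the first three functions by linear interpolation, and define
\[
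\cK:=\varphi_2\circ\varphi_1^{-1},\qquad \psi:=\rho_1\circ\varphi_1^{-1},\qquad \widehat\mu(\theta):=\sum_{k\ge1}p_k(\theta).
\]

\subsection{Assumptions}
We keep the names used in~\cite{HL}:
\begin{gather}
\varphi_1(\infty)=\infty,\tag{N-E}\label{NE}\\
\varphi_2(\infty)=\infty,\tag{D-V}\label{DV}\\
\rho_1(\infty)=\infty,\tag{F-D}\label{FD}\\
\widehat\mu(\lambda)=1\ \text{ and }\ \widehat\mu(\lambda')<\infty\ \text{ for some }0<\lambda'<\lambda.\tag{Ma}\label{Ma}
\end{gather}
\emph{Assumption \eqref{NE} is in force throughout.} The parameter $\lambda$ is called $\lambda^*$ in~\cite{HL}. We abbreviate $p_k:=p_k(\lambda)$. As $\psi$ is continuous and non-decreasing, we can define $x_n\to\infty$ and $\kappa_n$ by
\begin{equation}\label{eq:xn}
\lambda x_n+\psi(x_n)=\log n,\qquad \kappa_n:=\cK(x_n).
\end{equation}

Two further assumptions are needed only to put our results in the form given in~\cite{HL}. When $d(i)\to d^*$, let $\cK_\alpha(t):=\psi(t)-d^*t$.

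\smallskip\noindent\textbf{Assumption $\cK$.} $\lim_{\eps\downarrow0}\limsup_{t\to\infty}\cK((1+\eps)t)/\cK(t)=1$.

\smallskip\noindent\textbf{Assumption $\cK_\alpha$.} The non-negative function $r(t)=\cO(t)$ satisfies
\begin{equation}\label{eq:r}
\cK_\alpha\Big(\frac{\lambda t-\cK_\alpha(r(t))}{\lambda+d^*}\Big)-\cK_\alpha(r(t))=o\big(\cK(r(t))\big).
\end{equation}

\begin{remark}
Such an $r$ always exists: the solution of $\lambda r+\psi(r)=\lambda t$ makes the left side zero. The bound $r(t)=\cO(t)$ is implicit in~\cite{HL}, whose proof uses $r(t)\sim\lambda t/(\lambda+d^*)$. Some bound is necessary. For $b(i)=(i+1)^{1/4}$ and $d(i)=(i+1)^{-1/2}$ we have $\cK_\alpha\to\infty$ and $\cK_\alpha=o(\cK)$. The solution of $\cK_\alpha(r(t))=\cK(t)$ then satisfies \eqref{eq:r}, but it shifts $\tilde x_n$ in \eqref{eq:tilde} below by an amount of order $\kappa_n$.
\end{remark}

\subsection{Main results}
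\textbf{The rich are old.} We begin with the case in which a vertex may live forever.

\begin{theorem}\label{thm:inf}
Suppose that \eqref{FD} fails. Then $O_n$ converges $\P_\cS$-almost surely to a finite limit. If moreover $b(i)\to\infty$ and \eqref{Ma} and \eqref{DV} hold, then
\[
\frac{\log I_n}{\cK(\lambda^{-1}\log n)}\toinps\frac{\lambda^2}2,\qquad
\frac{\varphi_1(M_n)-\lambda^{-1}\log n}{\cK(\lambda^{-1}\log n)}\toinps\frac\lambda2,
\]
and hence \eqref{NP} holds.
\end{theorem}

\begin{theorem}\label{thm:conv}
Suppose that \eqref{Ma}, \eqref{DV} and \eqref{FD} hold, that $b(i)\to\infty$, and that $d(i)\to d^*\in[0,R)$. Then
\begin{align}
\kappa_n^{-1}\big(\log O_n-\log n+\lambda x_n\big)&\toinps0,\label{eq:O}\\
\kappa_n^{-1}\big(\log I_n-\log n+\lambda x_n\big)&\toinps\tfrac12\lambda(\lambda+d^*),\label{eq:I}\\
\kappa_n^{-1}\big(\varphi_1(M_n)-x_n\big)&\toinps\tfrac12(\lambda-d^*),\label{eq:M}
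\end{align}
and hence \eqref{NP} holds. Under Assumptions $\cK$ and $\cK_\alpha$, one may replace $x_n$ and $\kappa_n$ by
\begin{equation}\label{eq:tilde}
\tilde x_n:=\frac{\log n-\cK_\alpha(r(\lambda^{-1}\log n))}{\lambda+d^*},\qquad
\tilde\kappa_n:=\cK\Big(\frac{\log n}{\lambda+d^*}\Big).
\end{equation}
\end{theorem}

Theorem~\ref{thm:inf} is \cite[Theorem 2.3]{HL} without Assumption $\cK$. Theorem~\ref{thm:conv} with \eqref{eq:tilde} is \cite[Theorem 2.5]{HL}.

\smallskip
\textbf{The rich die young.} In the second regime the death rates at large degrees are high.

\begin{theorem}\label{thm:rdy}
Suppose that \eqref{Ma} holds and $\liminf_i d(i)\ge R$. Then
\[
\frac{\log O_n}{\log n}\toinps\frac R{\lambda+R}.
\]
If moreover $\liminf_i d(i)>R$ and $\log k=\cO(\varphi_1(k))$, then \eqref{NP} holds.
\end{theorem}

This contains \cite[Theorem 2.10]{HL}. The hypotheses there include $b(k)=\cO(k)$ and imply $d(k)=o(b(k))$, so that $f(k)=\cO(k)$ and $\log k=\cO(\varphi_1(k))$. The regular variation assumed there is not needed.

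\subsection{Special case: converging rates}

\begin{theorem}\label{thm:const}
Suppose that \eqref{Ma} holds, $d(i)\to1$ and $b(i)\to c>1$. Put $\gamma:=\min\{1,R\}$ and $z:=(c+1+\lambda)/c$. Then \eqref{NP} holds, and
\[
\frac{\log O_n}{\log n}\toinps\frac\gamma{\lambda+\gamma},\qquad
\frac{\log I_n}{\log n}\toinps1-\frac\lambda{cz\log z},\qquad
\frac{M_n}{\log n}\toinps\frac1{\log z}.
\]
\end{theorem}

\begin{remark}
When $\lambda=c-1$, as for constant rates, we have $z=2$ and obtain the limits in \cite[Theorem 2.11]{HL}, whose proof is only sketched there. That theorem asserts the same formulas for all converging rates. They need the correction above, because changing $b(0)$ changes $\lambda$ and $z$ but not $c$.
\end{remark}

\subsection{Related work}
Lodewijks~\cite{Lod} adapts the method of~\cite{HL} to prove persistence when \eqref{DV} fails. Building on~\cite{Iyer}, he also shows that no fixed vertex keeps the largest degree when \eqref{DV} holds and \eqref{FD} fails. The latter result is qualitative and does not give the asymptotics above.

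Our tools have precedents. The continuous-time embedding goes back to Athreya and Karlin~\cite{AK}; see~\cite{RTV,Dei} for these trees. Our description of a single life is that of~\cite{HL}. Ranking individuals by birth, and replacing the $j$th birth time by $\lambda^{-1}\log j$, is how Dereich, Mailler and M\"orters~\cite{DMM} and Mailler, M\"orters and Senkevich~\cite{MMS} study extremes in models with fitness. The change of measure is Cram\'er's. At the Malthusian parameter it is the usual size-biasing of branching processes; see~\cite{JS}.

\section{Methodology: embedding in order of birth}\label{sec:emb}

A \emph{life} consists of independent variables $(E_i)_{i\ge0}$ and $D\in\N_0\cup\{\infty\}$, where $E_i$ is exponential with rate $f(i)$ and $\P(D\ge k)=\prod_{i<k}b(i)/f(i)$. Put
\[
S_k:=\sum_{i<k}E_i,\qquad L:=S_{D+1},\qquad
H_k:=\begin{cases}S_k&\text{if }D\ge k,\\ \infty&\text{otherwise.}\end{cases}
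\]
An individual with this life has its $k$th child at age $H_k$ and dies at age $L$. Equivalently, while it has $i$ children, it gives birth at rate $b(i)$ and dies at rate $d(i)$. Assumption \eqref{NE} gives $S_\infty=\infty$ almost surely, and $\P(D=\infty)>0$ exactly when \eqref{FD} fails. For $\theta>0$ we have $\E[\e^{-\theta H_k}]=p_k(\theta)$.

Take an i.i.d.\ sequence of lives, indicated by superscripts $(j)$. Start with one individual at time $0$, and give the $j$th life to the $j$th individual born. We call $j$ its \emph{rank} and write $\sigma_j$ for its birth time. Since $\sigma_j$ depends only on the first $j-1$ lives, this is a Crump--Mode--Jagers (CMJ) branching process. Let $\tau_n$ be the time of the $n$th birth or death, with $\tau_1=0$. By the memoryless property, the process observed at the times $\tau_n$ is that of Definition~\ref{def}. The event $\cS$ occurs exactly when there are infinitely many births.

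Deaths never outnumber births. Hence, on $\cS$,
\begin{equation}\label{eq:rank}
\text{the label of individual $j$ lies in $[j,2j]$},\qquad\text{and}\qquad
\sigma_{\lceil n/2\rceil}\le\tau_n\le\sigma_n .
\end{equation}
It therefore suffices to study the ranks $O_n'$ and $I_n'$ of the vertices labelled $O_n$ and $I_n$. Individual $j$ is alive with at least $k$ children at step $n$ exactly when
\[
H_k^{(j)}\le\tau_n-\sigma_j<L^{(j)}.
\]
We control the ages $\tau_n-\sigma_j$ by the following classical result.

\begin{theorem}[Nerman~\cite{Ner}, Doney~\cite{Don}]\label{thm:ner}
Consider a CMJ process whose birth ages $(H_k)_{k\ge1}$ have a non-lattice intensity with Laplace transform $\widehat\mu$ satisfying \eqref{Ma}. Almost surely, the number $Z(t)$ of births by time $t$ is finite for all $t$, and on $\{Z(t)\to\infty\}$:
\begin{itemize}
\item[(a)] $Z(t+1)/Z(t)\to\e^\lambda$;
\item[(b)] $\e^{-\lambda t}Z(t)$ has a limit in $(0,\infty)$, provided $\E[Y\log^+Y]<\infty$ for $Y:=\sum_{k\ge1}\e^{-\lambda H_k}$.
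\end{itemize}
\end{theorem}

Part (a) is the ratio theorem \cite[Theorem 6.3]{Ner} for the characteristics $\ind_{\{t\ge0\}}$ and $\ind_{\{t\ge1\}}$. Part (b) is \cite[Proposition 1.1 and Theorem 5.4]{Ner}. Now define, for real $j>0$ and on $\cS$ respectively,
\[
a_n(j):=\lambda^{-1}\log(n/j),\qquad
\Delta_n:=\max_{1\le j\le n}|\tau_n-\sigma_j-a_n(j)|.
\]

\begin{lemma}[Ages]\label{lem:age}
Assume \eqref{Ma}. Then $\Delta_n=o(\log n)$ $\P_\cS$-almost surely. If also $R>0$ and $\log k=\cO(\varphi_1(k))$, then $\sup_n\Delta_n<\infty$ $\P_\cS$-almost surely.
\end{lemma}

\begin{proof}
We have $Z(\sigma_j)=j$. So Theorem~\ref{thm:ner}(a) gives $\lambda\sigma_j=\log j+o(\log j)$, and (b) gives $\lambda\sigma_j=\log j+\cO(1)$. By \eqref{eq:rank}, it remains to check the moment condition in (b).

Given $D\ge k$, we have $Y\le k+\sum_{l>k}\e^{-\lambda(H_l-H_k)}$. This bound is conditionally independent of $H_k$. Its conditional mean is $k+\sum_{l>k}p_l/p_k$, which is at most $1/p_k$ because $(p_l)_{l\ge1}$ decreases and sums to one. By Jensen's inequality,
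\[
\E[Y\log^+Y]=\sum_{k\ge1}\E[\e^{-\lambda H_k}\log^+Y]\le\sum_{k\ge1}p_k\log(1/p_k).
\]
The sequence $p_k(\lambda')$ is decreasing and summable, hence $\cO(1/k)$. Moreover, for some $\eta>0$,
\[
\log\frac{p_k(\lambda')}{p_k}\ge\sum_{i<k}\frac{\lambda-\lambda'}{f(i)+\lambda}
\ge\frac{(\lambda-\lambda')R}{R+\lambda}\varphi_1(k)\ge\eta\log k .
\]
Thus $p_k=\cO(k^{-1-\eta})$, and the series converges.
\end{proof}

Let $\cE_{n,w}:=\cS\cap\{\Delta_n\le w\}$. For every event $B$,
\begin{equation}\label{eq:red}
\P_\cS(B)\le\P_\cS(\Delta_n>w)+\P(B\cap\cE_{n,w})/\P(\cS).
\end{equation}
We shall always include $B\cap\cE_{n,w}$ in an event that involves only the lives and the deterministic numbers $a_n(j)\pm w$. That event is estimated under $\P$, where the lives are independent.

\section{Preliminaries: tilting a single life}\label{sec:pre}

Let $G(t):=\P(L>t)$ for real $t$, and $q_k(s):=\P(L-H_k>s\mid D\ge k)$. Given $D\ge k$, the remaining lifetime $L-H_k$ is independent of $H_k$. It is at least $E_k$, it ends at a rate of at most $\sup_{i\ge k}d(i)$, and it is infinite if $D=\infty$. Hence
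\begin{equation}\label{eq:q}
q_k(s)\ge\max\big\{\e^{-sf(k)},\ \e^{-s\sup_{i\ge k}d(i)},\ \P(D=\infty)\big\}.
\end{equation}
Let $\pi_k(t)$ be the probability of being alive with exactly $k$ children at age $t\ge0$, so that $G(t)=\sum_k\pi_k(t)$. For $\theta>-R$, let $S_k^\theta$ be defined like $S_k$, but with rates $f(i)+\theta$.

\begin{lemma}[Change of measure]\label{lem:tilt}
For $\theta>-R$, measurable $g\ge0$ and $Q\subseteq\N_0$,
\begin{align}
\E[\e^{-\theta H_k}g(H_k);H_k<\infty]&=p_k(\theta)\,\E[g(S_k^\theta)],\label{eq:tilt}\\
\sum_{k\in Q}\pi_k(t)&\le\e^{\theta t}\sup_{k\in Q}p_k(\theta).\label{eq:sup}
\end{align}
\end{lemma}

\begin{proof}
On $\{D\ge k\}$, the vector $(E_i)_{i<k}$ has the defective density $\prod_{i<k}b(i)\e^{-f(i)s_i}$. Multiplying by $\e^{-\theta\sum s_i}$ gives $p_k(\theta)\prod_{i<k}(f(i)+\theta)\e^{-(f(i)+\theta)s_i}$, which proves \eqref{eq:tilt}. Consequently,
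\[
\pi_k(t)=\E[\e^{-f(k)(t-H_k)};H_k\le t]=\e^{\theta t}p_k(\theta)\,\P(S_k^\theta\le t<S_{k+1}^\theta).
\]
The events on the right are disjoint for different $k$, which proves \eqref{eq:sup}.
\end{proof}

The asymptotics in Theorems~\ref{thm:inf} and~\ref{thm:conv} share the following setting:
\begin{equation}\tag{C}\label{C}
\begin{gathered}
b(i)\to\infty,\ \text{\eqref{DV} holds, and}\\
\text{either $d(i)\to d^*<\infty$, or \eqref{FD} fails and $d^*:=0$.}
\end{gathered}
\end{equation}
On the interval $(\varphi_1(i),\varphi_1(i+1))$, the function $\cK$ has slope $1/f(i)$ and $\psi$ has slope $d(i)$. Under \eqref{C}, the first slope tends to zero while $\cK(t)\to\infty$. Either the second slope tends to $d^*$, or $\psi$ is bounded and $d^*=0$. Therefore, if $t\to\infty$ and $t'=t+(y+o(1))\cK(t)$ for a fixed real $y$, then $t'\sim t$ and
\begin{equation}\label{eq:loc}
\cK(t')\sim\cK(t),\qquad\psi(t')=\psi(t)+(d^*y+o(1))\cK(t).
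\end{equation}

\begin{lemma}[Expansion]\label{lem:exp}
Assume \eqref{C}, and fix $\theta>-R$ and a real $y$. Let $t\to\infty$, and let $k=k(t)$ be integers with $\varphi_1(k)=t+(y+o(1))\cK(t)$. Then
\begin{align}
-\log p_k(\theta)&=\theta t+\psi(t)+\Big((\theta+d^*)\Big(y-\frac{\theta-d^*}2\Big)+o(1)\Big)\cK(t),\label{eq:pexp}\\
S_k^\theta&=t+(y-\theta+o_\P(1))\cK(t).\label{eq:lln}
\end{align}
\end{lemma}

Such integers exist for every $y$, since $\varphi_1$ has bounded increments.

\begin{proof}
We have $\log((f+\theta)/b)=\log(1+\theta/f)-\log(1-d/f)$, where $1/f\to0$ and $d/f\to0$. In both cases of \eqref{C}, $\sum_{i<k}(d(i)/f(i))^2=((d^*)^2+o(1))\varphi_2(k)$. A second-order Taylor expansion gives
\[
-\log p_k(\theta)=\theta\varphi_1(k)+\rho_1(k)+\tfrac12\big((d^*)^2-\theta^2+o(1)\big)\varphi_2(k).
\]
Similarly, $S_k^\theta$ has mean $\varphi_1(k)-(\theta+o(1))\varphi_2(k)$ and variance $(1+o(1))\varphi_2(k)$. Now apply \eqref{eq:loc} with $t'=\varphi_1(k)$, and Chebyshev's inequality.
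\end{proof}

\section{The oldest alive individual}\label{sec:old}

\subsection{Lifetime distribution}

\begin{lemma}\label{lem:life}
\textup{(a)} If $\gamma:=\min\{R,\liminf_i d(i)\}=\min\{R,\limsup_i d(i)\}$, then $\log G(t)=-\gamma t+o(t)$.

\textup{(b)} If \eqref{C} holds and $d(i)\to d^*<R$, then $\log G(t)=-\psi(t)+o(\cK(t))$.
\end{lemma}

\begin{proof}
Note that $p_{k+1}(\theta)\le p_k(\theta)$ exactly when $d(k)+\theta\ge0$.

(a) For $\theta>-\gamma$ the sequence $p_k(\theta)$ is thus bounded, and \eqref{eq:sup} gives $G(t)=\cO(\e^{\theta t})$. Conversely, $G(t)\ge\P(D\ge k)q_k(t)$ for every $k$, and \eqref{eq:q} gives the lower bound.

(b) Fix $\eps\in(0,R-d^*)$. For the upper bound, put $\theta_\pm:=-d^*\pm\eps$ and take $k$ as in Lemma~\ref{lem:exp} with $y=0$. For large $l$, the sequence $p_l(\theta_-)$ increases and $p_l(\theta_+)$ decreases. Apply \eqref{eq:sup} with $\theta_-$ to the degrees below $k$, and with $\theta_+$ to the others. By \eqref{eq:pexp},
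\[
G(t)=\cO\big(\e^{\theta_-t}p_k(\theta_-)+\e^{\theta_+t}p_k(\theta_+)\big)
\le\exp\big(-\psi(t)+(\eps(d^*+\eps)+o(1))\cK(t)\big).
\]
For the lower bound, take $\theta=-d^*$ and $k$ as in Lemma~\ref{lem:exp} with $y=\eps-d^*$. By \eqref{eq:lln}, $S_k^\theta\in(t,t+2\eps\cK(t))$ with probability tending to one. So \eqref{eq:tilt} and \eqref{eq:pexp} give
\[
G(t)\ge\P(t<H_k<\infty)=p_k(\theta)\,\E[\e^{\theta S_k^\theta};S_k^\theta>t]
\ge\exp\big(-\psi(t)-(2\eps d^*+o(1))\cK(t)\big).
\]
Let $\eps\downarrow0$.
\end{proof}

\subsection{The rank of the oldest individual}

\begin{lemma}\label{lem:old}
Assume \eqref{Ma}. For all $n$ and all real $J,w>0$,
\begin{align*}
\P(\cE_{n,w},\,O_n'\le J)&\le J\,G(a_n(J)-w),\\
\P(\cE_{n,w},\,O_n'>2J)&\le\exp\big(1-J\,G(a_n(J)+w)\big).
\end{align*}
\end{lemma}

\begin{proof}
On the first event, some $j\le J$ has $L^{(j)}>a_n(J)-w$; use a union bound. On the second, every individual $j\in(J,2J]$ has been born and has died, so $L^{(j)}\le a_n(J)+w$. These are at least $J-1$ independent conditions.
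\end{proof}

\section{The individual with the largest offspring}\label{sec:max}

In this section we assume:
\begin{equation}\tag{B}\label{B}
\text{\eqref{Ma} holds,}\quad\inf_i b(i)>0,\quad\text{and $d$ or $\rho_1$ is bounded.}
\end{equation}
This follows from \eqref{Ma} and \eqref{C}. Under \eqref{B}, the ratio $d/b$ is bounded, and hence so is $p_k/p_{k+1}=1+(d(k)+\lambda)/b(k)$. By \eqref{eq:q}, $q(s):=\inf_kq_k(s)>0$ for every $s$. Finally, $kp_k\le1$ gives
\[
\log k\le\log\frac1{p_k}\le\sum_{i<k}\frac{d(i)+\lambda}{b(i)}=\cO\big(\rho_1(k)+\varphi_1(k)\big)=\cO(\varphi_1(k)).
\]
So $\sup_n\Delta_n<\infty$ $\P_\cS$-almost surely, by Lemma~\ref{lem:age}.

Call a deterministic sequence of integers $(k_n)$ \emph{critical} if $\log(np_{k_n})$ is bounded.

\begin{proposition}\label{prop:max}
Assume \eqref{B}. Let $u_n$ and $v_n$ satisfy $v_n\to\infty$ and $\liminf u_n/v_n>0$. Suppose that, for every critical sequence,
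\begin{equation}\label{eq:hyp}
\log n-\lambda S^\lambda_{k_n}=u_n+o_\P(1)\,v_n.
\end{equation}
Then $(\log I_n-u_n)/v_n\toinps0$. Moreover, for each $\eta>0$ there are critical sequences $(k_n^\pm)$ with $\liminf_n\P_\cS(k_n^-\le M_n<k_n^+)\ge1-\eta$.
\end{proposition}

\begin{proof}
Fix $w,\eps>0$ and $A>1$, and put $C:=\e^{\lambda w}$. For $n\ge A$, let
\[
k_n^-:=\max\{k:np_k\ge A\},\qquad k_n^+:=\min\{k:np_k\le1/A\}.
\]
Both sequences are critical, as $p_k/p_{k+1}$ is bounded. Given $n$ and $k$, put
\[
V:=n\e^{-\lambda H_k},\qquad U:=n\e^{-\lambda S_k^\lambda},
\]
and let $V_j$ be the copy of $V$ that belongs to the $j$th life. By \eqref{eq:tilt}, $U$ is the size-biased version of~$V$:
\begin{equation}\label{eq:sb}
\E[Vg(V);V>0]=np_k\,\E[g(U)].
\end{equation}

\emph{Upper bound on the degree.} On $\cE_{n,w}$, an individual $j$ with at least $k$ children at step $n$ has $H_k^{(j)}\le a_n(j)+w$, that is,
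\begin{equation}\label{eq:nec}
j\le CV_j.
\end{equation}
Since $\sum_{j\ge1}\P(j\le CV)\le C\,\E[V]=Cnp_k$, we obtain
\begin{equation}\label{eq:1}
\P(\cE_{n,w},\,M_n\ge k_n^+)\le C/A.
\end{equation}

\emph{Lower bound on the degree.} From now on $k=k_n^-$. With $s:=2w+\lambda^{-1}\log2$, consider the independent events
\[
F_j:=\big\{V_j/(2C)\le j\le V_j/C,\ \ L^{(j)}-H_k^{(j)}>s\big\},\qquad j\ge1.
\]
On $F_j$ we have $j\le n$, $H_k^{(j)}\le a_n(j)-w$ and $L^{(j)}>a_n(j)+w$. So $F_j\cap\cE_{n,w}$ implies $M_n\ge k$. For $x\ge4$, the interval $[x/2,x]$ contains at least $x/4$ integers. Hence, by \eqref{eq:sb},
\[
\sum_{j\ge1}\P(F_j)\ge q(s)\,\E\Big[\frac V{4C};V\ge4C\Big]\ge\frac{q(s)A}{4C}\,\P(U\ge4C).
\]
By \eqref{eq:hyp}, $U\to\infty$ in probability. Independence gives
\begin{equation}\label{eq:2}
\limsup_{n\to\infty}\P(\cE_{n,w},\,M_n<k_n^-)\le\e^{-q(s)A/(4C)}.
\end{equation}

\emph{Location.} Put $J_\pm:=\e^{u_n\pm\eps v_n}$. For $x>0$, the number of positive integers $j\le Cx$ outside $[J_-,J_+]$ is at most $Cxg_n(x)$, where
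\[
g_n(x):=\min\{1,J_-/(Cx)\}+\ind_{\{Cx>J_+\}}.
\]
On $\cE_{n,w}\cap\{M_n\ge k\}$, the rank $j=I_n'$ satisfies \eqref{eq:nec}. A union bound and \eqref{eq:sb} give
\begin{equation}\label{eq:3}
\P\big(\cE_{n,w},\,M_n\ge k_n^-,\,I_n'\notin[J_-,J_+]\big)\le Cnp_k\,\E[g_n(U)]\longrightarrow0.
\end{equation}
Indeed, $np_k$ is bounded, $g_n\le2$, and $g_n(U)\to0$ in probability by \eqref{eq:hyp}.

Insert \eqref{eq:1}--\eqref{eq:3} into \eqref{eq:red}. Let $n\to\infty$, then $A\to\infty$, and then $w\to\infty$. As $I_n'\le I_n\le2I_n'$, both claims follow.
\end{proof}

\section{Lack of persistence in the `rich die young' regime}\label{sec:rdy}

Heydenreich and Lodewijks observed that long-lived individuals have few children in this regime. We prove a form of this statement that is uniform in the age.

\begin{lemma}\label{lem:poor}
Suppose that $\liminf_i d(i)>R$. There are constants $\eps_k\to0$ and $C_0$ such that, for all real $t$, all $s\ge0$ and all large $k$,
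\begin{equation}\label{eq:poor}
\P(H_k\le t+s,\,L>t)\le\eps_k(1+s)G(t),\qquad G(t+s)\ge\tfrac12\e^{-C_0s}G(t).
\end{equation}
\end{lemma}

\begin{proof}
The case $t<0$ follows from the case $t=0$, so let $t\ge0$. As $\liminf_i f(i)>R$, there is an $m$ with $f(m)=R$. Choose $k_0>m$ and $\delta\in(0,1)$ with $d(k)\ge R+\delta$ for all $k\ge k_0$. For $k\ge1$, the age $H_k$ has the defective density $h_k:=b(k-1)\pi_{k-1}$. With $h_0:=0$, the forward equation reads $\pi_k'=h_k-f(k)\pi_k$.

We claim that $\e^{Rt}\pi_k(t)$ is non-decreasing in $t$ for every $k\ge m$. For $k=m$ its derivative is $\e^{Rt}h_m(t)\ge0$. For $k>m$ the claim follows by induction from
\[
\e^{Rt}\pi_k(t)=b(k-1)\int_0^t\e^{R(t-u)}\pi_{k-1}(t-u)\,\e^{-(f(k)-R)u}\,\dd u.
\]
Thus, for $k\ge k_0$,
\[
0\le\pi_k'+R\pi_k=h_k-h_{k+1}-(d(k)-R)\pi_k\le h_k-h_{k+1}-\delta\pi_k.
\]
It follows that $h_k(t)$ is non-increasing in $k\ge k_0$ and, by summation, that $\sum_{i\ge k}\pi_i\le h_k/\delta$. The monotonicity in $k$ gives
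\[
G\ge\sum_{i=k_0}^{k-1}\pi_i=\sum_{i=k_0}^{k-1}\frac{h_{i+1}}{b(i)}\ge\beta_kh_k,
\qquad\text{where }\beta_k:=\sum_{i=k_0}^{k-1}\frac1{b(i)}\to\infty
\]
by \eqref{NE}. Since $G$ is non-increasing,
\[
\P(H_k\le t+s,\,L>t)\le\sum_{i\ge k}\pi_i(t)+\int_t^{t+s}h_k(u)\,\dd u\le\frac{1/\delta+s}{\beta_k}\,G(t).
\]
This is the first bound, with $\eps_k:=1/(\delta\beta_k)$.

For the second, fix $k$ with $\eps_k\le1/2$. Then $\sum_{i<k}\pi_i(t)\ge G(t)/2$. As $G(t+s)\ge\sum_{i<k}\pi_i(t)\e^{-f(i)s}$, we can take $C_0:=\max_{i<k}f(i)$.
\end{proof}

\begin{proposition}\label{prop:rdy}
If \eqref{Ma} holds, $\liminf_i d(i)>R$ and $\log k=\cO(\varphi_1(k))$, then \eqref{NP} holds.
\end{proposition}

\begin{proof}
The infimum $R$ is attained and hence positive. So $\sup_n\Delta_n<\infty$ $\P_\cS$-almost surely, by Lemma~\ref{lem:age}. Fix $N,A,w>1$ and a large $k$. Since $G$ is continuous, we can choose a real $J=J_n>0$ with
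\[
J\,G(a_n(J)+w)=A.
\]

First, $\P(\cE_{n,w},\,O_n'>2J)\le\e^{1-A}$ by Lemma~\ref{lem:old}.

Second, let $B_n$ be the event that some individual $j\le NJ$ is alive with at least $k$ children at step $n$. Use the first bound in \eqref{eq:poor} with $t=a_n(j)-w$ and $s=2w$, and then the second bound. This gives
\[
\P(\cE_{n,w}\cap B_n)\le NJ\,\eps_k(1+2w)\,G(a_n(NJ)-w)
\le2NA(1+2w)\,\e^{C_0(2w+\lambda^{-1}\log N)}\,\eps_k.
\]

Third, $\P(\cE_{n,w},\,M_n<k)\to0$. Indeed, the number of ranks $j$ with $a_n(j)\in[w+1,w+2]$ tends to infinity. Each of them independently has $H_k^{(j)}\le1$ and $L^{(j)}>2w+2$ with a fixed positive probability. On $\cE_{n,w}$, one such success forces $M_n\ge k$.

If $O_n'\le2J$, $M_n\ge k$ and $B_n$ fails, then $I_n'>NJ$, and so $I_n/O_n\ge N/4$ by \eqref{eq:rank}. Apply \eqref{eq:red} and let $n$, $k$, $A$ and $w$ tend to infinity, in this order. We get $\P_\cS(I_n/O_n<N/4)\to0$ for every $N$.
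\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
\emph{The richest vertex.} This part uses only \eqref{Ma} and \eqref{C}. Put $y^*:=(\lambda-d^*)/2$. If $\varphi_1(k)=x_n+(y+o(1))\kappa_n$, then \eqref{eq:xn} and \eqref{eq:pexp} give
\[
\log(np_k)=\big((\lambda+d^*)(y^*-y)+o(1)\big)\kappa_n.
\]
This tends to $+\infty$ for $y<y^*$ and to $-\infty$ for $y>y^*$. As $p_k$ is decreasing, every critical sequence satisfies $\varphi_1(k_n)=x_n+(y^*+o(1))\kappa_n$. By \eqref{eq:lln}, condition \eqref{eq:hyp} then holds with
\[
u_n:=\log n-\lambda x_n+\tfrac12\lambda(\lambda+d^*)\kappa_n,\qquad v_n:=\kappa_n.
\]
We have $\liminf u_n/v_n>0$ because $\log n-\lambda x_n=\psi(x_n)\ge0$. Proposition~\ref{prop:max} yields \eqref{eq:I} and \eqref{eq:M}.

\emph{The oldest vertex.} Fix $w>0$ and $\eps\ne0$, and let $J:=\exp(\psi(x_n)+\eps\kappa_n)$. Then $a_n(J)=x_n-\eps\kappa_n/\lambda$. By Lemma~\ref{lem:life}(b) and \eqref{eq:loc},
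\[
\log\big(J\,G(a_n(J)\pm w)\big)=\big(\eps(1+d^*/\lambda)+o(1)\big)\kappa_n.
\]
So the first bound of Lemma~\ref{lem:old} tends to zero if $\eps<0$, and the second does if $\eps>0$. Since $\sup_n\Delta_n<\infty$ under \eqref{B}, we obtain \eqref{eq:O} from \eqref{eq:red} and \eqref{eq:rank}. Subtracting \eqref{eq:O} from \eqref{eq:I} gives \eqref{NP}.

\emph{The form \eqref{eq:tilde}.} As $\cK_\alpha(t)=o(t)$, both $x_n$ and $\tilde x_n$ are asymptotic to $(\log n)/(\lambda+d^*)$. Put $r_n:=r(\lambda^{-1}\log n)=\cO(x_n)$. Since $\cK$ is increasing, Assumption $\cK$ gives $\tilde\kappa_n\sim\kappa_n$ and, after finitely many iterations, $\cK(r_n)=\cO(\kappa_n)$. Since $\psi$ is non-decreasing, \eqref{eq:r} gives
\[
\lambda|\tilde x_n-x_n|\le|\lambda\tilde x_n+\psi(\tilde x_n)-\log n|=|\cK_\alpha(\tilde x_n)-\cK_\alpha(r_n)|=o(\kappa_n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
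Almost surely $D^{(j)}=\infty$ for some $j$. On $\cS$ this individual is born and is never killed. The non-decreasing sequence $O_n$ is therefore bounded, and it converges.

Under the additional assumptions, \eqref{C} holds with $d^*=0$. The first part of the previous proof then gives \eqref{eq:I} and \eqref{eq:M}. As $\psi$ is bounded, $x_n=\lambda^{-1}\log n+\cO(1)$, and $\kappa_n\sim\cK(\lambda^{-1}\log n)$ by \eqref{eq:loc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rdy}]
Lemma~\ref{lem:life}(a) applies with $\gamma=R$. By Lemma~\ref{lem:age}, there is a deterministic sequence $w_n=o(\log n)$ with $\P_\cS(\Delta_n>w_n)\to0$. For $J=n^u$ with a fixed real $u<1$,
\[
\log\big(J\,G(a_n(J)\pm w_n)\big)=\big(u-\gamma(1-u)/\lambda+o(1)\big)\log n.
\]
The leading coefficient changes sign at $u=\gamma/(\lambda+\gamma)$. Lemma~\ref{lem:old} and \eqref{eq:red} thus show that $\log O_n/\log n\toinps\gamma/(\lambda+\gamma)$. The second claim is Proposition~\ref{prop:rdy}.
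\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
The previous argument, with $\gamma=\min\{1,R\}$, gives the limit for $O_n$. Next, \eqref{B} holds and $-\log p_k\sim k\log z$, so critical sequences satisfy $k_n\sim\log n/\log z$. By Chebyshev's inequality, $S_k^\lambda/k\to1/(cz)$ in probability. Proposition~\ref{prop:max} now gives the other two limits, with
\[
u_n:=\Big(1-\frac\lambda{cz\log z}\Big)\log n,\qquad v_n:=\log n.
\]
Here $cz\log z>c(z-1)=1+\lambda$, so that $u_n/v_n>1/(1+\lambda)\ge\gamma/(\lambda+\gamma)$. This verifies the positivity required in the proposition, and it also proves \eqref{NP}.
\end{proof}

\section{Discussion and open problems}\label{sec:disc}

Theorem~\ref{thm:conv} gives \eqref{NP} without Assumptions $\cK$ and $\cK_\alpha$. Together with Theorem~\ref{thm:inf}, it confirms the lack-of-persistence half of \cite[Conjecture 11.3]{HL} for converging death rates. We do not settle the general case $\limsup_i d(i)<R$ of that conjecture. Proposition~\ref{prop:max} allows any bounded $d$, but Lemmas~\ref{lem:exp} and~\ref{lem:life}(b) would need replacements.

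In Theorem~\ref{thm:rdy}, the condition $\log k=\cO(\varphi_1(k))$ serves only to verify that $\E[Y\log^+Y]<\infty$. Lemma~\ref{lem:poor} does not need it. We leave open whether \eqref{NP} holds in this regime under \eqref{NE} and \eqref{Ma} alone.

\end{document}
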